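\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
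\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Schubert positivity of canonical Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canonical Grothendieck polynomials indexed by partitions enumerate hook-valued tableaux and are Schur positive.
We prove that the canonical Grothendieck polynomial of every permutation is Schubert positive, even after its two
parameters are refined to two infinite sequences. Each coefficient is the dimension of a cohomology group on a
Bott--Samelson variety. We also prove a converse: no other change of variable makes all Grothendieck polynomials
Schubert positive. As an application, we classify the stable, Weyl group equivariant ring isomorphisms from the
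$K$-theory to the cohomology of complete flag varieties under which Schubert classes expand with alternating signs.
\end{abstract}

\maketitle

\section{Introduction}

The Schubert varieties in the flag variety $\Fl_n$ give a basis of its cohomology and a basis of its $K$-theory.
The first is represented by the \defn{Schubert polynomials} $\fS_w$. The second is represented by the
\defn{Grothendieck polynomials} $\fG_w(x;\beta)$ at $\beta=-1$~\cite{LS.1982,FK.1994}.
Lenart~\cite{Lenart.1999} discovered that the two families are related by a positive matrix:
\begin{equation}
\label{equation.Lenart}
	\fG_w(x;\beta) \in \sum_{v} \mathbb{N}[\beta]\, \fS_v.
\end{equation}
Lascoux~\cite{Lascoux.2003} showed that the inverse matrix has alternating signs, and Weigandt~\cite{Weigandt.2025}
recently found new proofs and new rules for both expansions. For a Grassmannian permutation, \eqref{equation.Lenart}
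is a Schur expansion~\cite{Lenart.2000}, which Buch~\cite{Buch.2002} explained by uncrowding set-valued tableaux.

The duality of the flag variety permutes the Schubert varieties, but it does not preserve the coefficients
in~\eqref{equation.Lenart}. Yeliussizov~\cite{Yeliussizov.2017} restored the symmetry with a second parameter.
His substitution gives the \defn{canonical Grothendieck polynomials}
\begin{equation}
\label{equation.canonical}
	\fG_w(x;\alpha,\beta) = \fG_w\left(\frac{x_1}{1-\alpha x_1},\frac{x_2}{1-\alpha x_2},\ldots;\alpha+\beta\right),
\end{equation}
which in spite of their name are power series. When $w$ is Grassmannian of shape $\lambda$, this is the generating
function $G_\lambda(x;\alpha,\beta)$ of hook-valued tableaux, with $\alpha$ and $\beta$ recording the arms and the legs.

Positivity in the Grassmannian case has been studied from several directions. The Schur expansion of
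$G_\lambda(x;\alpha,\beta)$ was considered in~\cite{Yeliussizov.2017}, and Hawkes and Scrimshaw~\cite{HS.2020} obtained
it from a crystal. Pan, Pappe, Poh and Schilling~\cite{PPPS.2022} obtained it from an uncrowding algorithm, which
removes first the arms and then the legs. Hwang, Jang, Kim, Song and Song~\cite{HJKSS.2024} replaced $\alpha$ and $\beta$
by two sequences of parameters and proved Schur positivity with lattice paths. All of these results concern symmetric
functions. For arbitrary permutations, Schubert positivity appears to have been known only for $\alpha=0$, which
is~\eqref{equation.Lenart}, and hence by duality for $\beta=0$.

\smallskip

Here we settle the general case. We define \defn{refined canonical Grothendieck polynomials} $\fG_w(x;\bal,\bbe)$ for
all permutations $w$. They specialize both to~\eqref{equation.canonical} and to the polynomials of~\cite{HJKSS.2024}
(see Definition~\ref{definition.refined} and Proposition~\ref{proposition.special}). Our main result,
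Theorem~\ref{theorem.main}, states that
\begin{equation}
\label{equation.main}
	\fG_w(x;\bal,\bbe) \in \sum_v \mathbb{N}[\alpha_1,\alpha_2,\ldots,\beta_1,\beta_2,\ldots]\, \fS_v
	\qquad \text{for every permutation $w$.}
\end{equation}
Moreover, Schubert positivity characterizes Yeliussizov's substitution. If $\varphi$ is a real power series with
$\varphi(0)=1$ and $\varphi'(0)\neq 0$, then $\fG_w(\varphi(x_1)-1,\varphi(x_2)-1,\ldots;1)$ is Schubert positive for all
$w$ if and only if
\begin{equation}
\label{equation.Moebius}
	\varphi(x)=\frac{1+\beta x}{1-\alpha x} \qquad \text{with $\alpha,\beta\geqslant 0$ and $\alpha+\beta>0$}
\end{equation}
(see Theorem~\ref{theorem.classification}).

This has a geometric meaning. Each $\varphi$ defines a ring isomorphism from the $K$-theory of $\Fl_n$ to its
cohomology, and every isomorphism compatible with the Weyl group and with increasing $n$ arises in this way. The series
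$e^x$ gives the Chern character. The series $1+x$ gives the isomorphism behind~\eqref{equation.Lenart}, whose analogues
in matroid theory are called exceptional isomorphisms~\cite{BEST.2023,LLPP.2024}. We find that the structure sheaves of
Schubert varieties are sent to alternating sums of Schubert classes precisely for the family~\eqref{equation.Moebius}
(see Corollary~\ref{corollary.geometry}).

The positivity~\eqref{equation.main} cannot be obtained by composing an expansion for the arms with one for the legs,
since the intermediate coefficients can be negative (see Remark~\ref{remark.negative}). Our proof is instead
cohomological. We write each coefficient as the Euler characteristic of a \defn{hook complex} on a Bott--Samelson
variety. This complex is a tensor product of symmetric powers, which play the role of arms, and exterior powers, which
play the role of legs. It depends on a reduced word. For one reduced word the arms simplify, and there is no cohomology in
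negative degrees. For another the legs simplify, and there is no cohomology in positive degrees. We prove that braid moves
do not change the cohomology, so it is concentrated in degree zero. The argument does not produce a set of combinatorial
objects counted by the coefficients, and we leave that problem open.

Several ingredients have precedents. Magyar~\cite{Magyar.1998} realized Schubert polynomials as characters of spaces of
sections on Bott--Samelson varieties. Our Proposition~\ref{proposition.vanishing} is a counterpart of Watanabe's theorem on
tensor products of Kra\'skiewicz--Pragacz modules~\cite{Watanabe.2015}, although we prove it directly. Checking a braid
relation by pushing both sides forward to a common space is familiar from braid group actions on derived
categories; see for example~\cite{BR.2012}. Bundles on Bott--Samelson varieties also appear in the work of Nguyen-Dang and
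Wang on the Lorentzian property of ordinary Grothendieck polynomials; see~\cite[Appendix~A]{CidRuiz.2026}.

The remaining sections are arranged as follows. Section~\ref{section.polynomials} recalls Schubert and Grothendieck
polynomials and introduces the refined canonical version. Section~\ref{section.hook} constructs the hook complexes and
proves~\eqref{equation.main}. Section~\ref{section.applications} contains the classification of positive substitutions,
its geometric form, and the inverse expansion.

\section{Canonical Grothendieck polynomials}
\label{section.polynomials}

Section~\ref{section.Schubert} collects standard facts about Schubert polynomials. Section~\ref{section.refined}
defines the refined canonical Grothendieck polynomials and compares them with the existing families.

\subsection{Schubert and Grothendieck polynomials}
\label{section.Schubert}

We write permutations $w\in S_n$ in one-line notation, so that $ws_i$ is obtained from $w$ by exchanging the letters in
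positions $i$ and $i+1$. The length of $w$ is $\ell(w)$, the longest element of $S_n$ is $w_0$, and
$S_\infty=\bigcup_n S_n$. Set $x^\delta=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$. The \defn{divided difference operators} are
$\partial_i f=(f-s_if)/(x_i-x_{i+1})$.

\begin{definition} \cite{LS.1982,FK.1994}
The \defn{Grothendieck polynomials} are determined by $\fG_{w_0}(x;\beta)=x^\delta$ and
\[
	\fG_{ws_i}(x;\beta)=\partial_i\bigl((1+\beta x_{i+1})\,\fG_w(x;\beta)\bigr) \qquad \text{if $w(i)>w(i+1)$.}
\]
The \defn{Schubert polynomials} are $\fS_w=\fG_w(x;0)$.
\end{definition}

Both families are unchanged by the inclusion $S_n\subseteq S_{n+1}$. We use the following facts, which can be found
in~\cite{Macdonald.1991}.

The $\fS_v$ with $v\in S_\infty$ form a homogeneous basis of $\mathbb{Z}[x_1,x_2,\ldots]$. Hence a power series $f$ in
finitely many variables is uniquely a possibly infinite combination of them. We denote the coefficients by $[\fS_v]f$.
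The polynomial $\partial_i\fS_v$ equals $\fS_{vs_i}$ if $v(i)>v(i+1)$ and is zero otherwise. Therefore, if
$v=s_{j_r}\cdots s_{j_1}$ is a reduced expression and $\ev$ denotes the constant term, then
\begin{equation}
\label{equation.coefficient}
	[\fS_v]f=\ev\,\partial_{j_r}\cdots\partial_{j_1}f.
\end{equation}

Let $I_n$ be the ideal of the power series ring in $x_1,\ldots,x_n$ generated by the elementary symmetric polynomials
$e_1,\ldots,e_n$. It is stable under $\partial_1,\ldots,\partial_{n-1}$, and it contains every series all of whose terms
have degree greater than $\binom n2$. The $\fS_v$ with $v\in S_n$ form a basis of the quotient. For such $v$, the
coefficient $[\fS_v]f$ depends only on $f$ modulo $I_n$. The operators $\partial_i$ are self-adjoint for the pairing
$\langle f,g\rangle=[\fS_{w_0}](fg)$, and
\begin{equation}
\label{equation.pairing}
	\langle f,\fS_{v}\rangle=[\fS_{w_0v}]f \qquad \text{for $v\in S_n$.}
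\end{equation}

\subsection{Refined canonical Grothendieck polynomials}
\label{section.refined}

Let $\bal=(\alpha_1,\alpha_2,\ldots)$ and $\bbe=(\beta_1,\beta_2,\ldots)$ be indeterminates. For letters $c>d$, define
an operator on $\mathbb{Z}[\bal,\bbe][[x_1,\ldots,x_n]]$ by
\[
	\pi_i^{c,d}f=\partial_i\bigl((1-\alpha_d\,x_i)(1+\beta_c\,x_{i+1})f\bigr).
\]
With constant parameters, operators of this kind were studied by Kirillov~\cite{Kirillov.2016}. In the next definition
the parameters are attached to the letters of the permutation and move with them.

\begin{definition}
\label{definition.refined}
The \defn{refined canonical Grothendieck polynomials} $\fG_w=\fG_w(x;\bal,\bbe)$ for $w\in S_n$ are determined by
\[
	\fG_{w_0}=\prod_{i+j\leqslant n}\frac{x_i}{1-\alpha_jx_i}
	\qquad\text{and}\qquad
	\fG_{ws_i}=\pi_i^{w(i),w(i+1)}\fG_w \quad \text{if $w(i)>w(i+1)$.}
\]
\end{definition}

\begin{lemma}
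\label{lemma.well-defined}
The operators $\pi_i^{c,d}$ satisfy the braid relation
\[
	\pi_i^{d,e}\,\pi_{i+1}^{c,e}\,\pi_i^{c,d}=\pi_{i+1}^{c,d}\,\pi_i^{c,e}\,\pi_{i+1}^{d,e} \qquad \text{for $c>d>e$.}
\]
Consequently $\fG_w(x;\bal,\bbe)$ is well-defined.
\end{lemma}

\begin{proof}
We may take $i=1$. Let $g=(1-\alpha_ex_1)(1-\alpha_ex_2)(1+\beta_cx_2)(1+\beta_cx_3)$. Since $\partial_j$ commutes with
multiplication by functions symmetric in $x_j$ and $x_{j+1}$, the two sides are the operators
\[
	\partial_1(1+\beta_dx_2)\,\partial_2\partial_1\,(1-\alpha_dx_1)\,g
	\qquad\text{and}\qquad
	\partial_2(1-\alpha_dx_2)\,\partial_1\partial_2\,(1+\beta_dx_3)\,g.
\]
We have $x_2\partial_2=\partial_2x_3+1$, $x_2\partial_1=\partial_1x_1-1$ and $\partial_j^2=0$. Hence both sides equal
$\partial_1\partial_2\partial_1(1-\alpha_dx_1)(1+\beta_dx_3)g$. Operators whose subscripts differ by at least two
commute. The last claim follows because any two reduced words of a permutation are connected by commutation and braid
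moves.
\end{proof}

Recall that $w$ is \defn{dominant} if its code $\lambda_i=\#\{j>i\mid w(j)<w(i)\}$ is weakly decreasing.

\begin{lemma}
\label{lemma.dominant}
If $w\in S_n$ is dominant with code $\lambda$, then
\[
	\fG_w(x;\bal,\bbe)=\prod_{i}\prod_{j=1}^{\lambda_i}\frac{x_i}{1-\alpha_jx_i}.
\]
In particular, the polynomials of Definition~\ref{definition.refined} are unchanged by the inclusion
$S_n\subseteq S_{n+1}$.
\end{lemma}

\begin{proof}
We use descending induction on $\ell(w)$. Let $w\neq w_0$ and let $i$ be its first ascent. Then
$\lambda_i=\lambda_{i+1}=w(i)-1$, and $ws_i$ is dominant with code obtained from $\lambda$ by increasing $\lambda_i$ by one.
Let $f$ be the claimed product for $w$, which is symmetric in $x_i$ and $x_{i+1}$. By induction
$\fG_{ws_i}=f\,x_i/(1-\alpha_{w(i)}x_i)$, and so
$\fG_w=f\,\partial_i\bigl(x_i(1+\beta_{w(i+1)}x_{i+1})\bigr)=f$. The last statement holds because the longest element of
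$S_n$ is dominant in $S_{n+1}$.
\end{proof}

\begin{proposition}
\label{proposition.special}
Let $w\in S_n$.
\begin{enumerate}
\item If $\alpha_j=\alpha$ and $\beta_j=\beta$ for all $j$, then $\fG_w(x;\bal,\bbe)$ is the canonical Grothendieck
polynomial~\eqref{equation.canonical}.
\item Suppose that $w$ has no descent outside position $k$. Set $\lambda_i=w(k+1-i)-(k+1-i)$,
$\alpha'_j=\alpha_{w(k+j)}$ and $\beta'_i=\beta_{w(k+1-i)}$. Then
\[
	\fG_w(x;\bal,\bbe)=\frac{1}{\prod_{1\leqslant i<j\leqslant k}(x_i-x_j)}
	\det\left(x_j^{\lambda_i+k-i}\,\frac{(1+\beta'_1x_j)\cdots(1+\beta'_{i-1}x_j)}
	{(1-\alpha'_1x_j)\cdots(1-\alpha'_{\lambda_i}x_j)}\right)_{1\leqslant i,j\leqslant k}.
\]
This is the polynomial $G_\lambda(x_1,\ldots,x_k;\bal',-\bbe')$ of~\cite{HJKSS.2024}.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $y_i=x_i/(1-\alpha x_i)$. Then
\[
	y_i-y_{i+1}=\frac{x_i-x_{i+1}}{(1-\alpha x_i)(1-\alpha x_{i+1})}
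	\qquad\text{and}\qquad
	1+(\alpha+\beta)y_{i+1}=\frac{1+\beta x_{i+1}}{1-\alpha x_{i+1}}.
\]
Thus the recursion for $\fG_w(y;\alpha+\beta)$ becomes the one in Definition~\ref{definition.refined}, and both start
from $y^\delta$.

For (2), let $u$ be obtained from $w$ by reversing the first $k$ letters. It is dominant with code
$(\lambda_1+k-1,\ldots,\lambda_k,0,\ldots,0)$. Write the composite of the operators leading from $\fG_u$ to $\fG_w$ as
$f\mapsto\sum_{\sigma\in S_k}\sigma(r_\sigma f)$ with rational functions $r_\sigma$. By Lemma~\ref{lemma.well-defined},
the last operator can be chosen to have any subscript $i<k$. Hence the composite is invariant under left multiplication
by $S_k$, and all $r_\sigma$ are equal. Using $\partial_i=(1+s_i)(x_i-x_{i+1})^{-1}$, we read off their common value from
the longest $\sigma$:
\[
	r_\sigma=\prod_{1\leqslant i<j\leqslant k}\frac{(1-\alpha_{u(j)}x_i)(1+\beta_{u(i)}x_j)}{x_i-x_j}.
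\]
Multiplying by the product for $\fG_u$ in Lemma~\ref{lemma.dominant} and summing over $S_k$ gives the determinant.
\end{proof}

We denote the Schubert coefficients by
\[
	c_{w,v}(\bal,\bbe)=[\fS_v]\,\fG_w(x;\bal,\bbe)\in\mathbb{Z}[\bal,\bbe].
\]
This polynomial is homogeneous of degree $\ell(v)-\ell(w)$, and the lowest degree term of $\fG_w$ is $\fS_w$. For
constant sequences we write $c_{w,v}(\alpha,\beta)$.

\begin{remark}
\label{remark.negative}
There are two natural ways to try to deduce the positivity of $c_{w,v}(\alpha,\beta)$ from~\eqref{equation.Lenart}, and
both fail. First, the substitution $x_i\mapsto x_i/(1-\alpha x_i)$ does not preserve Schubert positivity, since it sends
$\fS_{132}=x_1+x_2$ to $\fS_{132}+\alpha(\fS_{1423}-\fS_{231})+\cdots$. Second, canonical Grothendieck polynomials are not
positive combinations of ordinary ones. Up to terms of degree at least five,
\[
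	\fG_{231}(x;\alpha,\beta)=\fG_{231}(x;\beta)+\alpha\,\fG_{2413}(x;\beta)+\alpha^2\,\fG_{25134}(x;\beta)
	-\alpha\beta\,\fG_{3412}(x;\beta).
\]
\end{remark}

\section{Hook complexes on Bott--Samelson varieties}
\label{section.hook}

In Section~\ref{section.BS}, divided differences are expressed as Euler characteristics on Bott--Samelson varieties.
Section~\ref{section.vanishing} proves a vanishing theorem for tautological bundles. The hook complexes are defined in
Section~\ref{section.arms}, and Section~\ref{section.braid} shows that their cohomology is independent of the reduced
word. Schubert positivity follows in Section~\ref{section.positivity}.

We work over $\mathbb{C}$. All bundles, maps and complexes in this section are equivariant for the diagonal torus
$T\subseteq GL_n(\mathbb{C})$, and all complexes are bounded. The variables $x_j$ stand for characters of $T$, not for
Chern classes.

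\subsection{Bott--Samelson varieties}
\label{section.BS}

Let $\bk=(k_1,\ldots,k_m)$ be a word in the letters $1,\ldots,n-1$, not necessarily reduced. The
\defn{Bott--Samelson variety} $Z(\bk)$ consists of the sequences $(F^0,\ldots,F^m)$ of complete flags in $\mathbb{C}^n$
such that $F^m$ is the standard flag and
\[
	F^{t-1}_j=F^t_j \qquad \text{for all $1\leqslant t\leqslant m$ and $j\neq k_t$.}
\]
Forgetting $F^0$ makes $Z(\bk)$ a $\mathbb{P}^1$-bundle over $Z(k_2,\ldots,k_m)$, so $Z(\bk)$ is smooth and projective.
It carries the bundles
\[
	V^t_j=(F^t_j)^*, \qquad X^t_j=(F^t_j/F^t_{j-1})^*, \qquad
	\cM_\bk=\bigotimes_{t=1}^m\bigl(X^{t-1}_{k_t}\bigr)^{-1}.
\]
The bundle $V^t_j$ is filtered by the line bundles $X^t_1,\ldots,X^t_j$. The line bundle $X^m_j$ is constant, and we let
$x_j$ be its character. A \defn{monomial} $g$ in $x_1,\ldots,x_n$ always has nonnegative exponents, and $g(X^t)$ denotes
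the corresponding tensor product of the $X^t_j$.

\begin{definition}
For a complex $E$ of coherent sheaves on $Z(\bk)$, let
\[
	\sfH^r(\bk,E)=\mathbb{H}^r\bigl(Z(\bk),\cM_\bk\otimes E\bigr)^T
\]
be the $T$-invariant part of the $r$-th hypercohomology group of $\cM_\bk\otimes E$.
\end{definition}

\begin{lemma}
\label{lemma.Demazure}
Let $g_0,\ldots,g_m$ be monomials and $E=g_0(X^0)\otimes\cdots\otimes g_m(X^m)$.
\begin{enumerate}
\item Every weight of $T$ on $H^r(Z(\bk),\cM_\bk\otimes E)$ is a monomial.
\item The alternating sum over $r$ of the characters of these groups is
$g_m\,\partial_{k_m}\,g_{m-1}\cdots g_1\,\partial_{k_1}\,g_0$, where each operator acts on everything to its right.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $i=k_1$ and $W=F^1_{i+1}/F^1_{i-1}$. The map forgetting $F^0$
is the bundle of lines in $W$, with $X^0_i=\cO(1)$ and $X^0_i\otimes X^0_{i+1}=\det W^*$. Write
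$g_0=x_i^px_{i+1}^qg$, where $g$ does not involve $x_i$ or $x_{i+1}$. The line bundle $g_0(X^0)\otimes(X^0_i)^{-1}$ has
degree $p-q-1$ on the fibers. If $p=q$, all of its direct images vanish. Otherwise its only nonzero direct image is
\[
	\Sym^{|p-q|-1}W^*\otimes(\det W^*)^{\min(p,q)}\otimes g(X^1),
\]
which lies in degree $0$ if $p>q$ and in degree $1$ if $p<q$. This bundle is filtered by the line bundles $g'(X^1)$, where
$g'$ runs over the monomials of $\partial_ig_0$. These monomials have coefficient $1$ in $\partial_i g_0$ if $p>q$, and
coefficient $-1$ if $p<q$. Both claims now follow from the projection formula and induction.
\end{proof}

\subsection{Cohomology of tautological bundles}
\label{section.vanishing}

\begin{definition}
A vector bundle on $Z(\bk)$ is \defn{tautological} if it is a direct summand of a finite direct sum of tensor products of
bundles $V^t_j$. The empty tensor product is allowed.
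\end{definition}

Since the characteristic is zero, symmetric and exterior powers of tautological bundles are tautological. Note that
$X^t_j$ is in general not tautological.

\begin{proposition}
\label{proposition.vanishing}
If $E$ is a tautological bundle on $Z(\bk)$, then $\sfH^r(\bk,E)=0$ for all $r>0$.
\end{proposition}

\begin{proof}
It suffices to treat tensor products of bundles $V^t_j$. We use induction on the number of factors, for all words at
once. Suppose first that there are no factors. If $\bk$ is empty, then $Z(\bk)$ is a point. Otherwise $\cM_\bk$ has degree
$-1$ on the fibers of the map forgetting $F^0$, so it has no cohomology.

Now assume the statement for products of $N$ factors, and let $E$ be such a product. It is filtered by line bundles as in
Lemma~\ref{lemma.Demazure}, so all weights on the cohomology of $\cM_\bk\otimes E$ are monomials. After multiplication by
$x_j$, none of these weights is trivial. Hence
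\begin{equation}
\label{equation.constant}
	\sfH^r(\bk,X^m_j\otimes E)=0 \qquad \text{for all $r$ and $j$.}
\end{equation}

\smallskip\noindent
\textbf{Step 1:} We show that $\sfH^r(\bk,X^t_j\otimes E)=0$ for all $r\geqslant2$ and all $t$ and $j$.

We use descending induction on $t$, starting from~\eqref{equation.constant}. Assume the claim for some $t\geqslant1$, and
let $i=k_t$. For $j\neq i,i+1$ we have $X^{t-1}_j=X^t_j$, so there is nothing to prove. Let $D\subseteq Z(\bk)$ be the
divisor on which $F^{t-1}=F^t$. It is identified with $Z(\bk')$, where $\bk'$ is obtained from $\bk$ by deleting $k_t$.
The natural maps of line bundles
\[
	F^{t-1}_i/F^{t}_{i-1}\longrightarrow F^t_{i+1}/F^t_i
	\qquad\text{and}\qquad
	F^t_i/F^t_{i-1}\longrightarrow F^{t}_{i+1}/F^{t-1}_i
\]
both have zero divisor $D$. Dualizing them gives exact sequences
\begin{gather*}
	0\longrightarrow X^t_{i+1}\longrightarrow X^{t-1}_i\longrightarrow X^{t-1}_i|_D\longrightarrow0,\\
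	0\longrightarrow X^{t-1}_{i+1}\longrightarrow X^t_i\longrightarrow X^{t-1}_i|_D\longrightarrow0.
\end{gather*}
We have $(\cM_\bk\otimes X^{t-1}_i)|_D=\cM_{\bk'}$, and $E|_D$ is a product of $N$ factors on $Z(\bk')$. Therefore
\[
	\sfH^r(\bk,X^{t-1}_i|_D\otimes E)=\sfH^r(\bk',E|_D)=0 \qquad \text{for $r\geqslant1$.}
\]
The two long exact sequences now give the claim for $X^{t-1}_i$ and for $X^{t-1}_{i+1}$.

\smallskip\noindent
\textbf{Step 2:} We show that $\sfH^r(\bk,V^t_j\otimes E)=0$ for all $r\geqslant1$ and all $t$ and $j$.

Consider the exact sequence $0\to C\to V^t_n\to V^t_j\to0$ with $C=(\mathbb{C}^n/F^t_j)^*$. The bundle $V^t_n=V^m_n$ is
filtered by $X^m_1,\ldots,X^m_n$, so $\sfH^r(\bk,V^t_n\otimes E)=0$ for all $r$ by~\eqref{equation.constant}. It follows
that
\[
	\sfH^r(\bk,V^t_j\otimes E)\cong\sfH^{r+1}(\bk,C\otimes E).
\]
The bundle $C$ is filtered by $X^t_{j+1},\ldots,X^t_n$. By Step~1, the right side vanishes for $r\geqslant1$. This proves
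the statement for $N+1$ factors.
\end{proof}

\subsection{Arms, legs and hook complexes}
\label{section.arms}

Let $A=[E\to E']$ be a complex of vector bundles in degrees $-1$ and $0$. Its symmetric power $\Sym^aA$ is the Koszul
complex with $\Lambda^jE\otimes\Sym^{a-j}E'$ in degree $-j$. This is the $S_a$-invariant part of $A^{\otimes a}$, so
$\Sym^a$ preserves quasi-isomorphisms. An exact sequence $0\to A'\to A\to A''\to0$ of such complexes gives a filtration of
$\Sym^aA$ with quotients $\Sym^jA'\otimes\Sym^{a-j}A''$ for $0\leqslant j\leqslant a$. We write $\simeq$ for complexes
connected by a chain of quasi-isomorphisms.

\begin{definition}
A \defn{zigzag} on a $T$-variety is a sequence $U=(U_0,\ldots,U_l)$ of subbundles of the constant bundle $\mathbb{C}^n$
such that $U_{t-1}\subseteq U_t$ or $U_{t-1}\supseteq U_t$ for each $t$. Let
\[
	\sfK(U)=\Bigl[\,\bigoplus_{t=0}^lU_t\longrightarrow\bigoplus_{t=1}^l(U_{t-1}+U_t)\Bigr],
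	\qquad (u_t)\longmapsto(u_t-u_{t-1}),
\]
placed in degrees $0$ and $1$. The \defn{arm} of $U$ is the dual complex $\sfA(U)=\sfK(U)^*$, which lies in degrees $-1$
and $0$. The \defn{leg} of $U$ is
\[
	\sfL(U)=\Bigl\{(f_t)\in\bigoplus_{t=0}^lU_t^* \;\Big|\;
	\text{$f_{t-1}$ and $f_t$ agree on $U_{t-1}\cap U_t$ for all $t$}\Bigr\}.
\]
\end{definition}

Choosing $f_0,f_1,\ldots$ in turn shows that $\sfL(U)$ is a vector bundle. More precisely, filter it by the number of
initial entries of $(f_t)$ that are required to vanish. The successive quotients are
\begin{equation}
\label{equation.leg filtration}
	U_0^* \qquad\text{and}\qquad \bigl(U_t/(U_{t-1}\cap U_t)\bigr)^* \quad \text{for $1\leqslant t\leqslant l$.}
\end{equation}

\begin{lemma}
\label{lemma.zigzag}
Let $U=(U_0,\ldots,U_l)$ be a zigzag.
\begin{enumerate}
\item Suppose that $U_{t-1}\subseteq U_t\subseteq U_{t+1}$ or $U_{t-1}\supseteq U_t\supseteq U_{t+1}$, and let $U'$ be
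obtained by deleting $U_t$. Then $\sfA(U)\simeq\sfA(U')$ and $\sfL(U)\cong\sfL(U')$.
\item If $U_0\supseteq\cdots\supseteq U_s\subseteq\cdots\subseteq U_l$, then $\sfA(U)\simeq U_s^*$, placed in degree $0$.
\item If $U_0\subseteq\cdots\subseteq U_s\supseteq\cdots\supseteq U_l$, then $\sfL(U)\cong U_s^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), map $\sfK(U)$ onto $\sfK(U')$ by forgetting $u_t$ in degree $0$ and adding the components $t$ and $t+1$ in
degree $1$. The kernel is an acyclic complex $[U_t\to U_t]$. In the leg, $f_t$ is the restriction of the form on the larger
neighbor of $U_t$, so it can be forgotten.

For (2), the differential of $\sfK(U)$ is surjective: set $u_s=0$ and solve for the other $u_t$, moving away from $s$.
Its kernel consists of the constant sequences with value in $U_s$.

For (3), every $f_t$ is the restriction of $f_s$, and $f_s$ is arbitrary.
\end{proof}

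For the rest of this section, fix $w,v\in S_n$ and $a,b\in\mathbb{N}^n$. Also fix a word $\bj=(j_1,\ldots,j_{\ell(v)})$
with $v=s_{j_{\ell(v)}}\cdots s_{j_1}$. A \defn{descending word} for $w$ is a reduced word $\bi=(i_1,\ldots,i_l)$ for
$w_0w$. It describes a chain of permutations $w^t=w_0s_{i_1}\cdots s_{i_t}$ from $w^0=w_0$ down to $w^l=w$. In step $t$,
one letter moves right from position $i_t$, and a smaller letter moves left from position $i_t+1$. Let $p_c(t)$ be the
position of the letter $c$ in $w^t$.

Consider the variety $Z(\bi\bj)$ of the concatenated word. On it, the two sequences
\begin{equation}
\label{equation.zigzags}
	\bigl(F^t_{p_c(t)-1}\bigr)_{0\leqslant t\leqslant l}
	\qquad\text{and}\qquad
	\bigl(F^t_{p_c(t)}\bigr)_{0\leqslant t\leqslant l}
\end{equation}
are zigzags. Indeed, both grow when $c$ moves right, shrink when $c$ moves left, and are unchanged when $c$ does not move.

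\begin{definition}
\label{definition.hook}
Let $\sfA_c$ be the arm of the first zigzag in~\eqref{equation.zigzags}, and let $\sfL_c$ be the leg of the second. The
\defn{hook complex} of $\bi$ is the following complex of vector bundles on $Z(\bi\bj)$:
\[
	E_\bi^{a,b}=\bigotimes_{j=1}^{n-1}\det V^0_j\;\otimes\;
	\bigotimes_{c=1}^n\bigl(\Sym^{a_c}\sfA_c\otimes\Lambda^{b_c}\sfL_c\bigr).
\]
\end{definition}

\begin{example}
Let $n=3$ and $w=123$. For $\bi=(1,2,1)$, the chain is $321\to231\to213\to123$, and the letter $2$ moves left and then
right. Here $\sfA_2\simeq0$, whereas $\sfL_2$ is the rank three bundle of pairs of linear forms on the planes $F^0_2$ and
$F^3_2$ that agree on the line $F^1_1$. For $\bi=(2,1,2)$, the chain is $321\to312\to132\to123$, and the letter $2$ moves
right and then left. Now $\sfL_2$ is the constant bundle $(\mathbb{C}^3)^*$, whereas
$\sfA_2\simeq[V^1_2\to V^0_1\oplus V^3_1]$ fails to be exact where $F^0_1=F^3_1$.
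\end{example}

\begin{lemma}
\label{lemma.Euler}
For every descending word $\bi$ for $w$, the coefficient of $\bal^a\bbe^b$ in $c_{w,v}(\bal,\bbe)$ equals
\[
	\sum_r(-1)^r\dim\sfH^r(\bi\bj,E_\bi^{a,b}).
\]
\end{lemma}

\begin{proof}
Let $\mathsf{left}(c)$ and $\mathsf{right}(c)$ be the sets of steps in which $c$ moves left and right, respectively.
In the equivariant Grothendieck group of $Z(\bi\bj)$, the definition of the arm and~\eqref{equation.leg filtration} give
\[
	[\sfA_c]=\sum_{j<p_c(0)}[X^0_j]-\sum_{t\in\mathsf{left}(c)}[X^{t-1}_{i_t}],
	\qquad
	[\sfL_c]=\sum_{j\leqslant p_c(0)}[X^0_j]+\sum_{t\in\mathsf{right}(c)}[X^{t-1}_{i_t+1}].
\]
Consequently
\begin{align*}
	\sum_{k\geqslant0}\alpha_c^k\,[\Sym^k\sfA_c]
	&=\prod_{j<p_c(0)}\bigl(1-\alpha_c[X^0_j]\bigr)^{-1}\prod_{t\in\mathsf{left}(c)}\bigl(1-\alpha_c[X^{t-1}_{i_t}]\bigr),\\
	\sum_{k\geqslant0}\beta_c^k\,[\Lambda^k\sfL_c]
	&=\prod_{j\leqslant p_c(0)}\bigl(1+\beta_c[X^0_j]\bigr)\prod_{t\in\mathsf{right}(c)}\bigl(1+\beta_c[X^{t-1}_{i_t+1}]\bigr).
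\end{align*}
Let $\pi^{(t)}$ be the operator of Definition~\ref{definition.refined} that leads from $\fG_{w^{t-1}}$ to $\fG_{w^t}$.
The two factors contributed by step $t$ above are exactly the two factors in $\pi^{(t)}$. Taking $T$-invariants
corresponds to taking the constant term. Hence, by Lemma~\ref{lemma.Demazure}, the alternating sum in the statement is the
coefficient of $\bal^a\bbe^b$ in
\[
	\ev\,\partial_{j_{\ell(v)}}\cdots\partial_{j_1}\,\pi^{(l)}\cdots\pi^{(1)}f,
	\qquad\text{where}\quad
	f=x^\delta\prod_{c=1}^n\frac{\prod_{j\leqslant p_c(0)}(1+\beta_cx_j)}{\prod_{j<p_c(0)}(1-\alpha_cx_j)}.
\]
Both $f$ and $\fG_{w_0}$ equal $x^\delta$ plus terms of higher degree, so they are congruent modulo $I_n$. All the
operators preserve $I_n$, and $\ev$ vanishes on $I_n$. We may therefore replace $f$ by $\fG_{w_0}$, and the claim follows
from~\eqref{equation.coefficient}.
\end{proof}

\begin{lemma}
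\label{lemma.two words}
There are descending words $\bi^-$ and $\bi^+$ for $w$ such that
\begin{enumerate}
\item $\sfH^r(\bi^-\bj,E_{\bi^-}^{a,b})=0$ for all $r<0$;
\item $\sfH^r(\bi^+\bj,E_{\bi^+}^{a,b})=0$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
To construct $\bi^-$, start from $w_0$. For $c=n-1,n-2,\ldots,1$ in turn, move $c$ to the left past those larger letters
that follow it in $w$. Each letter stays in place until its turn, moves left during its turn, and afterwards moves only to
the right. By Lemma~\ref{lemma.zigzag}(2), every $\sfA_c$ is quasi-isomorphic to a vector bundle in degree $0$. The same is
then true of $E_{\bi^-}^{a,b}$, which proves (1).

To construct $\bi^+$, start again from $w_0$. For $c=2,3,\ldots,n$ in turn, move $c$ to the right past those smaller
letters that precede it in $w$. Now each letter first moves right and then moves left. By Lemma~\ref{lemma.zigzag}(3), every
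$\sfL_c$ is one of the bundles $V^t_j$. The two terms of $\sfA_c$ are direct sums of such bundles by definition. Thus
$E_{\bi^+}^{a,b}$ is a complex of tautological bundles in degrees $\leqslant0$. Statement (2) follows from
Proposition~\ref{proposition.vanishing} and the hypercohomology spectral sequence.
\end{proof}

\subsection{Invariance under braid moves}
\label{section.braid}

\begin{proposition}
\label{proposition.braid}
Up to isomorphism, $\sfH^r(\bi\bj,E_\bi^{a,b})$ does not depend on the descending word $\bi$ for $w$.
\end{proposition}

\begin{proof}
It suffices to compare two words that differ by a single commutation or braid move.

Consider a commutation move in steps $s+1$ and $s+2$. The flag $F^{s+1}$ is determined by $F^s$ and $F^{s+2}$. Forgetting
it identifies the two varieties and the two line bundles $\cM$. Each letter moves in at most one of the two steps, so
Lemma~\ref{lemma.zigzag}(1) allows us to delete the term $s+1$ from every zigzag. After this, the zigzags of the two words
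coincide.

Now consider a braid move in steps $s+1,s+2,s+3$, which exchanges $(i,i+1,i)$ and $(i+1,i,i+1)$. Write $F=F^s$ and
$F'=F^{s+3}$. Let $Y$ be the variety defined like $Z(\bi\bj)$, except that $F^{s+1}$ and $F^{s+2}$ are omitted and we
require $F_j=F'_j$ for $j\neq i,i+1$. It is an iterated flag bundle, hence smooth, and it is the same for both words.
Inside the rank three bundle $W=F_{i+2}/F_{i-1}$, the flags $F$ and $F'$ determine lines and planes
\[
	R=F_i/F_{i-1}\subseteq P=F_{i+1}/F_{i-1}
	\qquad\text{and}\qquad
	R'=F'_i/F_{i-1}\subseteq P'=F'_{i+1}/F_{i-1}.
\]

We define a line bundle $\overline{\cM}$ and a complex $\overline{E}$ on $Y$, again the same for both words. The bundle
$\overline{\cM}$ is obtained from $\cM_{\bi\bj}$ by replacing the factors with $t=s+1,s+2,s+3$ by $R\otimes\det P$. Let $d$
be the letter in position $i+1$ of $w^s$; it has the same position in $w^{s+3}$. The zigzags of a letter $c\neq d$ are
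monotone for $s\leqslant t\leqslant s+3$, and deleting the terms $s+1$ and $s+2$ gives zigzags on $Y$. For the letter $d$,
we replace these two terms by a single term, so that the corresponding parts of its two zigzags read
\begin{equation}
\label{equation.middle}
	F_i\supseteq F_{i-1}\subseteq F'_i
	\qquad\text{and}\qquad
	F_{i+1}\subseteq F_{i+2}\supseteq F'_{i+1}.
\end{equation}
Let $\overline{\sfA}_c$ and $\overline{\sfL}_c$ be the resulting arms and legs on $Y$, and let $\overline{E}$ be built from
them as in Definition~\ref{definition.hook}.

Let $\bi$ be either of the two words, and let $\phi\colon Z=Z(\bi\bj)\to Y$ be the forgetful map. We will prove that
\begin{equation}
\label{equation.descent}
	\mathbb{H}^r\bigl(Z,\cM_{\bi\bj}\otimes E_\bi^{a,b}\bigr)\cong\mathbb{H}^r\bigl(Y,\overline{\cM}\otimes\overline{E}\bigr)
\end{equation}
as $T$-modules, which implies the proposition. By Lemma~\ref{lemma.zigzag}(1), we have
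$\sfA_c\simeq\phi^*\overline{\sfA}_c$ and $\sfL_c\cong\phi^*\overline{\sfL}_c$ for all $c\neq d$.

In each of the two cases below, $\phi$ is the blowup of a smooth subvariety of codimension two. Thus $\phi^*$ preserves the
hypercohomology of complexes of vector bundles. The exceptional divisor $D$ is a $\mathbb{P}^1$-bundle over the center, and
$\cO(D)$ has degree $-1$ on its fibers. Call a vector bundle on $D$ \defn{negligible} if its restriction to each fiber is a
direct sum of copies of $\cO(-1)$. All direct images of a negligible bundle under $\phi$ vanish. By the projection formula,
its tensor product with the pullback of any complex of vector bundles on $Y$ has no hypercohomology.

\medskip\noindent
\textbf{Case 1:} The three steps are $(i,i+1,i)$.

A point of $Z$ is a point of $Y$ together with a line $S=F^{s+1}_i/F_{i-1}$ contained in $P\cap P'$. So $\phi$ is the
blowup of the locus $P=P'$, and $D$ is the zero divisor of the natural map $P'/S\to W/P$. The three factors of
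$\cM_{\bi\bj}$ are $R$, $P/S$ and $S$, whence $\cM_{\bi\bj}=\phi^*\overline{\cM}$. The letter $d$ moves left and then right.
After a repeated term is deleted, its zigzags contain
\[
	F_i\supseteq F_{i-1}\subseteq F'_i
	\qquad\text{and}\qquad
	F_{i+1}\supseteq F^{s+1}_i\subseteq F'_{i+1}.
\]
Comparing with~\eqref{equation.middle}, we see that $\sfA_d\simeq\phi^*\overline{\sfA}_d$. It remains to compare the legs.

Restricting the middle linear form from $F_{i+2}$ to $F^{s+1}_i$ defines a map
$\psi\colon\phi^*\overline{\sfL}_d\to\sfL_d$. Use the filtration~\eqref{equation.leg filtration} on both sides, merging the
two steps that belong to the middle term and to $F'_{i+1}$. On the merged quotient, $\psi$ induces the natural map
$(W/P)^*\to(P'/S)^*$. On every other quotient it induces the identity. Hence the two bundles have the same rank, and
$\det\psi$ has zero divisor $D$. In suitable local bases, $\psi$ is therefore the diagonal matrix with entries
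$z,1,\ldots,1$, where $z$ is a local equation of $D$.

Let $B$ be the image of $\psi|_D$, and let $C$ be the cokernel of $\psi$, which is a line bundle on $D$. The local form of
$\psi$ gives, for $k\geqslant1$, an exact sequence
\[
	0\longrightarrow\phi^*\Lambda^k\overline{\sfL}_d\longrightarrow\Lambda^k\sfL_d
	\longrightarrow\Lambda^{k-1}B\otimes C\longrightarrow0.
\]
The kernel of $\psi|_D$ consists of the sequences whose middle form vanishes on $F_{i+1}=F'_{i+1}$ and whose other forms are
zero. This subspace does not depend on $S$, so $B$ is trivial on each fiber of $D$. Since
$\det\sfL_d\cong(\phi^*\det\overline{\sfL}_d)(D)$, the line bundle $C$ has degree $-1$ on each fiber. Thus
$\Lambda^{k-1}B\otimes C$ is negligible. All other factors of $\cM_{\bi\bj}\otimes E_\bi^{a,b}$ are pullbacks up to
quasi-isomorphism, so~\eqref{equation.descent} follows.

\medskip\noindent
\textbf{Case 2:} The three steps are $(i+1,i,i+1)$.

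A point of $Z$ is a point of $Y$ together with a plane $Q=F^{s+1}_{i+1}/F_{i-1}$ in $W$ containing $R+R'$. So $\phi$ is the
blowup of the locus $R=R'$, and $D$ is the zero divisor of the natural map $R\to Q/R'$. In particular $Q/R'\cong R(D)$. The
three factors of $\cM_{\bi\bj}$ are $P/R$, $R$ and $Q/R'$, whence $\cM_{\bi\bj}\cong(\phi^*\overline{\cM})(D)$. The letter
$d$ moves right and then left. After a repeated term is deleted, its zigzags contain
\[
	F_i\subseteq F^{s+1}_{i+1}\supseteq F'_i
	\qquad\text{and}\qquad
	F_{i+1}\subseteq F_{i+2}\supseteq F'_{i+1}.
\]
This time $\sfL_d\cong\phi^*\overline{\sfL}_d$, and it remains to compare the arms. We compute $\sfA_d$ from the shortened
zigzag.

The inclusions of $F_{i-1}$, $F_i$ and $F'_i$ into $F^{s+1}_{i+1}$ make $\phi^*\overline{\sfA}_d^{\,*}$ a subcomplex of
$\sfA_d^*$. The quotient is $[Q\to Q/R\oplus Q/R']$, which is quasi-isomorphic to its subcomplex $[R\to Q/R']$. Dualizing, we
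obtain an exact sequence of complexes of vector bundles
\[
	0\longrightarrow N\longrightarrow\sfA_d\longrightarrow\phi^*\overline{\sfA}_d\longrightarrow0
	\qquad\text{with}\qquad N\simeq[R^*(-D)\to R^*].
\]
For $j\geqslant1$ we have
\[
	\Sym^jN\simeq\bigl[(R^*)^{\otimes j}(-D)\to(R^*)^{\otimes j}\bigr]\simeq(R^*)^{\otimes j}|_D.
\]
Since $R$ is pulled back from $Y$, the complex $(\Sym^jN)(D)$ is quasi-isomorphic to a negligible bundle. Now consider the
maps
\[
	(\Sym^k\sfA_d)(D)\longrightarrow(\phi^*\Sym^k\overline{\sfA}_d)(D)\longleftarrow\phi^*\Sym^k\overline{\sfA}_d.
\]
The first is surjective, and its kernel is filtered by the complexes
$(\Sym^jN)(D)\otimes\phi^*\Sym^{k-j}\overline{\sfA}_d$ with $j\geqslant1$. The second is injective, and its cokernel is the
tensor product of the negligible bundle $\cO(D)|_D$ with a pullback. Take $k=a_d$ and tensor with $\phi^*\overline{\cM}$ and
the pullbacks of the remaining factors of $\overline{E}$. Both maps then induce isomorphisms on hypercohomology, which
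proves~\eqref{equation.descent}.
\end{proof}

\subsection{Schubert positivity}
\label{section.positivity}

\begin{theorem}
\label{theorem.main}
For every $w\in S_\infty$, we have
\[
	\fG_w(x;\bal,\bbe)=\sum_{v\in S_\infty}c_{w,v}(\bal,\bbe)\,\fS_v
	\qquad\text{with}\qquad c_{w,v}(\bal,\bbe)\in\mathbb{N}[\bal,\bbe].
\]
More precisely, let $w,v\in S_n$ and let $\bi$ be any descending word for $w$. Then $\sfH^r(\bi\bj,E_\bi^{a,b})=0$ for
$r\neq0$, and the coefficient of $\bal^a\bbe^b$ in $c_{w,v}(\bal,\bbe)$ is $\dim\sfH^0(\bi\bj,E_\bi^{a,b})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma.dominant}, we may compute $c_{w,v}$ in any $S_n$ that contains $w$ and $v$. By
Proposition~\ref{proposition.braid}, we may compute $\sfH^r(\bi\bj,E_\bi^{a,b})$ with either word of
Lemma~\ref{lemma.two words}. The word $\bi^-$ shows that this group vanishes for $r<0$, and the word $\bi^+$ shows that it
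vanishes for $r>0$. Only the term $r=0$ remains in Lemma~\ref{lemma.Euler}.
\end{proof}

Proposition~\ref{proposition.special}(1) gives the following special case.

\begin{corollary}
\label{corollary.canonical}
For every permutation $w$, the canonical Grothendieck polynomial $\fG_w(x;\alpha,\beta)$ is a combination of Schubert
polynomials with coefficients in $\mathbb{N}[\alpha,\beta]$.
\end{corollary}

Setting $\alpha=0$ recovers the positivity~\eqref{equation.Lenart}. By Proposition~\ref{proposition.special}(2), the
Grassmannian case of Theorem~\ref{theorem.main} is the Schur positivity of $G_\lambda(x;\bal,-\bbe)$ proved
in~\cite{HJKSS.2024}. Neither result was used in the proof.

\begin{example}
We have $\fG_{2143}(x;\alpha,\beta)=\fG_{2134}(x;\alpha,\beta)\,\fG_{1243}(x;\alpha,\beta)$. Modulo $I_4$ this product is
$(x_1+\alpha x_1^2+\alpha^2x_1^3)(e_1+\beta e_2+\beta^2e_3)$, where $e_k=e_k(x_1,x_2,x_3)$. Hence
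\begin{align*}
	\fG_{2143}(x;\alpha,\beta)\equiv{}&\fS_{2143}+\alpha\,\fS_{4123}+(\alpha+\beta)\,\fS_{3142}+\beta\,\fS_{2341}\\
	&+(\alpha+\beta)\bigl(\alpha\,\fS_{4132}+\beta\,\fS_{3241}+\alpha\beta\,\fS_{4231}\bigr) \pmod{I_4}.
\end{align*}
\end{example}

\section{Applications}
\label{section.applications}

In Section~\ref{section.classification}, we determine all substitutions that make Grothendieck polynomials Schubert
positive. Section~\ref{section.geometry} translates the answer into a statement about the flag variety.
Section~\ref{section.inverse} expands Schubert polynomials in canonical Grothendieck polynomials.

\subsection{Classification of positive substitutions}
\label{section.classification}

Let $\varphi\in\mathbb{R}[[x]]$ satisfy $\varphi(0)=1$ and $\varphi'(0)\neq0$. Define the power series
\[
	\fG_w^\varphi=\fG_w\bigl(\varphi(x_1)-1,\varphi(x_2)-1,\ldots;1\bigr)
	\qquad\text{and}\qquad
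	\Theta(x,z)=\frac{(x-z)\,\varphi(z)}{\varphi(x)-\varphi(z)}.
\]
The recursion for Grothendieck polynomials becomes
\begin{equation}
\label{equation.Theta}
	\fG^\varphi_{ws_i}=\partial_i\bigl(\Theta(x_i,x_{i+1})\,\fG^\varphi_w\bigr) \qquad \text{if $w(i)>w(i+1)$.}
\end{equation}

\begin{lemma}
\label{lemma.Theta}
Assume that $\varphi'(0)=1$, and write $\Theta(-h,z)=\sum_{i,j}\theta_{ij}h^iz^j$. Let $n=p+q$ with $p,q\geqslant1$, and
let $u=(q+1,\ldots,n,1,\ldots,q)\in S_n$. Then every $\theta_{ij}$ with $i<p$ and $j<q$ is a Schubert coefficient of
$\fG^\varphi_{us_p}$.
\end{lemma}

\begin{proof}
Let $\Pi=(x_1\cdots x_p)^q$, and let $J$ be the ideal generated by the $(S_p\times S_q)$-invariant series without constant
term. We first note that $\Pi J\subseteq I_n$. Indeed, an invariant series is killed by $\partial_k$ for all $k\neq p$.
Modulo $I_n$ it is therefore a combination of those $\fS_v$ for which $v\in S_n$ has no descent outside position $p$. These
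have degree at most $pq=\deg\Pi$.

The permutation $u$ is dominant, so $\fG^\varphi_u=\prod_{k\leqslant p}(\varphi(x_k)-1)^q$. This series lies in
$\Pi(1+J)$ and is thus congruent to $\Pi$ modulo $I_n$. Modulo $J$ we have $\prod_{k\leqslant p}(1+tx_k)\equiv1$, whence
$(-x_p)^i\equiv e_i(x_1,\ldots,x_{p-1})$. This is zero for $i\geqslant p$. In the same way $x_{p+1}^j\in J$ for
$j\geqslant q$. By~\eqref{equation.Theta},
\[
	\fG^\varphi_{us_p}\equiv\sum_{i<p,\;j<q}\theta_{ij}\;
	\partial_p\bigl(\Pi\,e_i(x_1,\ldots,x_{p-1})\,x_{p+1}^j\bigr) \pmod{I_n}.
\]

Let $\sigma\in S_p$ and $\tau\in S_q$. Applying operators $\partial_k$ with $k\neq p$ to $x^\delta$ shows that
\[
	\Pi\,\fS_\sigma(x_1,\ldots,x_p)\,\fS_\tau(x_{p+1},\ldots,x_n)
	=\fS_{(\sigma(1)+q,\ldots,\sigma(p)+q,\tau(1),\ldots,\tau(q))}.
\]
For $i<p$ and $j<q$, the polynomials $e_i(x_1,\ldots,x_{p-1})$ and $x_1^j$ are Schubert polynomials for $S_p$ and $S_q$,
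respectively. So $\Pi\,e_i(x_1,\ldots,x_{p-1})\,x_{p+1}^j=\fS_{v_{ij}}$ for distinct permutations $v_{ij}\in S_n$, each with a
descent in position $p$. We conclude that $\theta_{ij}=[\fS_{v_{ij}s_p}]\,\fG^\varphi_{us_p}$.
\end{proof}

\begin{theorem}
\label{theorem.classification}
Let $\varphi\in\mathbb{R}[[x]]$ satisfy $\varphi(0)=1$ and $\varphi'(0)\neq0$. The following are equivalent.
\begin{enumerate}
\item For every $w\in S_\infty$, all Schubert coefficients of $\fG^\varphi_w$ are nonnegative.
\item There are real numbers $\alpha,\beta\geqslant0$ such that $\varphi(x)=(1+\beta x)/(1-\alpha x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Then $\varphi(x)-1=(\alpha+\beta)x/(1-\alpha x)$, so
$\fG^\varphi_w=(\alpha+\beta)^{\ell(w)}\fG_w(x;\alpha,\beta)$. Thus (1) follows from Corollary~\ref{corollary.canonical}.

Assume (1). Since $\fG^\varphi_{s_1}=\varphi(x_1)-1$, we have $\varphi'(0)>0$. Rescaling $x$ by a positive number affects
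neither condition, so we may assume that $\varphi'(0)=1$. By Lemma~\ref{lemma.Theta}, all coefficients of $\Theta(-h,z)$ are
nonnegative. Write $\varphi(x)=1+x/g(x)$ and $g(-h)=1+\alpha h+U(h)$, where $U$ is divisible by $h^2$. Set $\beta=1-\alpha$.
Then
\[
	\Theta(x,z)=\frac{(x-z)\,g(x)\,(g(z)+z)}{x\,g(z)-z\,g(x)}.
\]
In particular,
\[
	\Theta(-h,0)=1+\alpha h+U(h) \qquad\text{and}\qquad \Theta(0,z)=1+\beta z+U(-z).
\]
It follows that $\alpha,\beta\geqslant0$ and that $U$ is an even series with nonnegative coefficients.

The coefficient of $z$ in $\Theta(x,z)$ is $g(x)\bigl(1+(g(x)-1)/x\bigr)$. At $x=-h$ it equals
$(1+\alpha h+U)(\beta-U/h)$, whose odd part is
\[
	\alpha\beta h-\frac{U+U^2}{h}.
\]
If $U\neq0$, then $U+U^2$ has a positive coefficient in some degree at least four. This gives a negative coefficient of
$\Theta(-h,z)$, a contradiction. Hence $U=0$, so that $g(x)=1-\alpha x$ and $\varphi(x)=(1+\beta x)/(1-\alpha x)$.
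\end{proof}

\begin{example}
\label{example.Chern}
For $\varphi(x)=e^x$, we have $\Theta(-h,z)=s/(1-e^{-s})=1+\frac s2+\frac{s^2}{12}-\frac{s^4}{720}+\cdots$ with $s=h+z$.
Taking $p=q=3$ and $i=j=2$ in the proof of Lemma~\ref{lemma.Theta} gives
\[
	[\fS_{563412}]\,\fG^\varphi_{451623}=-\frac1{120}.
\]
\end{example}

\subsection{\texorpdfstring{Isomorphisms from $K$-theory to cohomology}{Isomorphisms from K-theory to cohomology}}
\label{section.geometry}

Let $K(\Fl_n)$ and $H^*(\Fl_n)$ denote the Grothendieck ring and the cohomology ring of the variety of complete flags in
$\mathbb{C}^n$, both with real coefficients. Let $\cS_i=F_i/F_{i-1}$ be the tautological line bundles, and let $\Omega_w$ be
the Schubert variety of codimension $\ell(w)$. Both rings are isomorphic to $\mathbb{R}[[x_1,\ldots,x_n]]/I_n$, with $x_i$
corresponding to $1-[\cS_i]$ and to $-c_1(\cS_i)$, respectively. In these presentations $[\cO_{\Omega_w}]=\fG_w(x;-1)$ and
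$[\Omega_w]=\fS_w$~\cite{LS.1982,FL.1994}. The Weyl group $S_n$ acts on the two rings by permuting the $x_i$.

\begin{definition}
A \defn{comparison} is a sequence of $\mathbb{R}$-algebra isomorphisms $\zeta_n\colon K(\Fl_n)\to H^*(\Fl_n)$ that commute
with the action of $S_n$ and with restriction along the standard embeddings $\Fl_n\subseteq\Fl_{n+1}$. It is
\defn{alternating} if
\[
	\zeta_n[\cO_{\Omega_w}]\in\sum_{v\in S_n}(-1)^{\ell(v)-\ell(w)}\,\mathbb{R}_{\geqslant0}\,[\Omega_v]
	\qquad \text{for all $n$ and all $w\in S_n$.}
\]
\end{definition}

\begin{corollary}
\label{corollary.geometry}
The alternating comparisons are exactly those given by
\[
	[\cS_i]\longmapsto\frac{1+\beta\,c_1(\cS_i)}{1-\alpha\,c_1(\cS_i)}
	\qquad \text{with $\alpha,\beta\geqslant0$ and $\alpha+\beta>0$.}
\]
\end{corollary}

\begin{proof}
Let $(\zeta_n)$ be a comparison. The class $\zeta_n[\cS_1]$ is fixed by the stabilizer of $1$ in $S_n$. The invariants of
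this subgroup form the subring $H^*(\mathbb{P}^{n-1})=\mathbb{R}[t]/(t^n)$, where $t=c_1(\cS_1)$. Compatibility with
restriction gives a single power series $\varphi$ with $\zeta_n[\cS_1]=\varphi(c_1(\cS_1))$ for all $n$. By equivariance,
$\zeta_n[\cS_i]=\varphi(c_1(\cS_i))$ for all $i$. We have $\varphi(0)=1$ because $1-[\cS_1]$ is nilpotent, and
$\varphi'(0)\neq0$ because $\zeta_2$ is injective.

Conversely, every such $\varphi$ defines a comparison. Indeed, $x_i\mapsto1-\varphi(-x_i)$ is an $S_n$-equivariant
automorphism of $\mathbb{R}[[x_1,\ldots,x_n]]$, and so it preserves $I_n$. For this comparison,
\[
	\zeta_n[\cO_{\Omega_w}]=\fG_w\bigl(1-\varphi(-x_1),1-\varphi(-x_2),\ldots;-1\bigr)
	=(-1)^{\ell(w)}\,\fG^\varphi_w(-x_1,-x_2,\ldots).
\]
Hence it is alternating if and only if condition (1) of Theorem~\ref{theorem.classification} holds.
\end{proof}

The Chern character is a comparison, and Example~\ref{example.Chern} shows that it fails to alternate on $\Fl_6$.

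\begin{remark}
Let $Y\subseteq\Fl_n$ be an irreducible closed subvariety with rational singularities. Brion~\cite{Brion.2002} proved that
the coefficient of $[\cO_{\Omega_w}]$ in $[\cO_Y]$ is zero or has sign $(-1)^{\ell(w)-\operatorname{codim}Y}$. Hence, for
each comparison in Corollary~\ref{corollary.geometry}, the coefficient of $[\Omega_v]$ in $\zeta_n[\cO_Y]$ is zero or has
sign $(-1)^{\ell(v)-\operatorname{codim}Y}$.
\end{remark}

\subsection{The inverse expansion}
\label{section.inverse}

Since the lowest degree term of $\fG_w(x;\alpha,\beta)$ is $\fS_w$, every polynomial is uniquely a possibly infinite
combination of canonical Grothendieck polynomials. The next result shows that for a Schubert polynomial the coefficients
alternate in sign. For $\alpha=0$ this is due to Lascoux~\cite{Lascoux.2003}.

\begin{corollary}
Let $v,w\in S_n$. The coefficient of $\fG_w(x;\alpha,\beta)$ in $\fS_v$ is
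\[
	(-1)^{\ell(w)-\ell(v)}\,c_{w_0w,\,w_0v}(\beta,\alpha)\in(-1)^{\ell(w)-\ell(v)}\,\mathbb{N}[\alpha,\beta].
\]
\end{corollary}

\begin{proof}
Write $\fG_u=\fG_u(x;\alpha,\beta)$, and consider the operator
\[
	\rho_i=(1+\beta x_i)(1-\alpha x_{i+1})\,\partial_i=\partial_i\,(1-\alpha x_i)(1+\beta x_{i+1})+(\alpha+\beta).
\]
If $u(i)>u(i+1)$, then $\rho_i\fG_u=\fG_{us_i}+(\alpha+\beta)\fG_u$. Otherwise $\fG_u$ is symmetric in $x_i$ and $x_{i+1}$,
and $\rho_i\fG_u=0$. Let $w=s_{j_r}\cdots s_{j_1}$ be a reduced expression. By induction on $r$, the constant term of
$\rho_{j_r}\cdots\rho_{j_1}\fG_u$ is $1$ for $u=w$ and $0$ for all other $u\in S_\infty$. The coefficient in question is
therefore
\[
	\ev\,\rho_{j_r}\cdots\rho_{j_1}\fS_v=\langle x^\delta,\rho_{j_r}\cdots\rho_{j_1}\fS_v\rangle
	=\langle\rho_{j_1}^*\cdots\rho_{j_r}^*x^\delta,\fS_v\rangle.
\]
The adjoint $\rho_i^*=\partial_i(1+\beta x_i)(1-\alpha x_{i+1})$ is the operator of Definition~\ref{definition.refined}
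with $(\alpha,\beta)$ replaced by $(-\beta,-\alpha)$. Thus
$\rho_{j_1}^*\cdots\rho_{j_r}^*x^\delta\equiv\fG_{w_0w}(x;-\beta,-\alpha)$ modulo $I_n$. By~\eqref{equation.pairing}, the
coefficient equals $c_{w_0w,w_0v}(-\beta,-\alpha)$. The polynomial $c_{w_0w,w_0v}$ is homogeneous of degree
$\ell(w)-\ell(v)$, and it has nonnegative coefficients by Theorem~\ref{theorem.main}.
\end{proof}

\end{document}
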